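\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Shortening geodesics by linear algebra]
{Shortening geodesics on surfaces with boundary by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem, due to Thurston and to
Papadopoulos and Th\'eret, that the simple closed geodesics of a finite-area
hyperbolic surface with nonempty geodesic boundary can all be shortened by a
uniform factor. We cut the surface into right-angled hexagons and multiply the
diagonal of the Gram matrix of each hexagon by a number $t<1$. The new surface
contains the old one, and the inclusion shortens every nonzero tangent vector.
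Cusps are allowed.
\end{abstract}
\maketitle

\section{Introduction}

Throughout this note, $S$ is a connected orientable surface of finite type,
possibly with punctures, such that $\chi(S)<0$ and $\partial S\neq\emptyset$.
Its Teichm\"uller space $\mathcal{T}(S)$ consists of the marked complete
hyperbolic structures of finite area whose boundary components are closed
geodesics, of arbitrary lengths. We write $\mathcal{C}$ for the set of homotopy
classes of simple closed geodesics, including those of $\partial S$, and for
$X,Y\in\mathcal{T}(S)$ we set
\[
k(X,Y)=\log\sup_{\gamma\in\mathcal{C}}\frac{l_Y(\gamma)}{l_X(\gamma)}.
\]
On a surface without boundary, this formula gives Thurston's asymmetric metric
\cite{Thurston}. In our setting, the main theorem of Papadopoulos and Th\'eret
\cite{PT} says that every $X$ admits a $Y$ with $k(X,Y)<0$. We reprove it as
Theorem~\ref{th:main} below. A version without the uniformity in $\gamma$ was
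obtained by Parlier \cite{Parlier}.

We know of two earlier methods. The first, due to Thurston and carried out in
\cite{PT}, removes strips from the Nielsen extension of $X$. Nothing is gained
outside the strips, so one must estimate the gain at each crossing and then make
it uniform relative to length, which is done in \cite{PT} with measured
laminations. See \cite{DGK1,BP} for further results on strips. The second
method, which gives the shortest earlier proof known to us, is that of Gendulphe
\cite[\S2.1]{Gendulphe}, following an idea of Bers. He enlarges a funnel of the
Nielsen extension conformally, obtains a new metric from the uniformization
theorem, and applies the Schwarz--Pick lemma.

The proof below has the advantage of Gendulphe's, namely strict contraction at
every point, but it needs no uniformization and no complex analysis. It uses
only a hexagon decomposition and the projective model of the hyperbolic plane.
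The surface $Y$ is written down directly, with its geodesic boundary, so Nielsen
extensions and convex cores do not appear either. When there are no cusps, $Y$
is obtained by \emph{multiplying the hyperbolic cosines of the lengths of the
arcs of a hexagon decomposition by any common factor greater than $1$}.

Several ingredients come from elsewhere. Lemma~\ref{lem:compare} is a form of the
classical monotonicity of the Hilbert metric. The description of cusps and
boundary components by vectors of Minkowski space is that of Penner
\cite{Penner} and Ushijima \cite{Ushijima}, and a similar rescaling of arc
lengths occurs, for another purpose, in the work of Guo \cite{Guo}. The closest
precedent for our construction is due to Danciger, Gu\'eritaud and Kassel
\cite[\S6]{DGK2}, who deform the Gram matrix of a right-angled Coxeter group and
obtain contracting maps that are projective on each chamber; see also \cite{LL}.
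The compactness argument which ends the proof is the one in \cite{Gendulphe}.

\section{Shrinking the diagonal of the Gram matrices}

For a symmetric bilinear form $B$ on $\mathbb{R}^3$, we abbreviate $B(x,x)$ to
$B(x)$. If $B$ has signature $(2,1)$, the points $[x]$ of the projective plane
with $B(x)<0$ form a hyperbolic plane $\mathbb{H}_B$. Its metric $g_B$ gives a
path $[x(u)]$ the squared speed $B(w^\perp)/|B(x)|$, where $w=x'(u)$ and
$w^\perp$ is the component of $w$ that is $B$-orthogonal to $x$. The geodesics
lie on projective lines. If $B(v)>0$, those perpendicular to the geodesic
$v^\perp$ are the ones whose lines pass through $[v]$. If $v$ is a nonzero null
vector, the level sets of $B(x,v)^2/|B(x)|$ are the horocycles centered at $[v]$.

\begin{lemma}[Smaller form, smaller metric]\label{lem:compare}
Let $B$ and $B'$ have signature $(2,1)$, with $B'(x)\le B(x)$ for all $x$. Then
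$\mathbb{H}_B\subset\mathbb{H}_{B'}$, and at each point $[x]$ of $\mathbb{H}_B$,
\[
g_{B'}\le \frac{B(x)}{B'(x)}\,g_B .
\]
\end{lemma}

\begin{proof}
The inclusion is clear. Since $B(w^\perp+sx)=B(w^\perp)+s^2B(x)$ and $B(x)<0$,
the squared speed above equals
\[
\frac{1}{|B(x)|}\,\max_{s\in\mathbb{R}}B(w+sx),
\]
and the maximum does not increase when $B$ is replaced by $B'$.
\end{proof}

Next we describe hexagons by matrices. Let $\Delta$ be the triangle whose
vertices are the standard basis vectors $e_1,e_2,e_3$, identified with its image
in the projective plane. Call $B$ \emph{admissible} if
\[
0\le B(e_i)\le 1\quad\text{and}\quad B(e_i,e_j)<-1\qquad(i\ne j),
\]
and in this case put
\[
P(B)=\bigl\{x\in\Delta\setminus\{e_1,e_2,e_3\}\ :\ B(x,e_i)\le0
\text{ for } i=1,2,3\bigr\}.
\]

\begin{lemma}[Hexagons as truncated triangles]\label{lem:hexagon}
An admissible form $B$ has signature $(2,1)$, and $P(B)$ is a right-angled
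hexagon in $\mathbb{H}_B$. Its sides lie alternately on the edges of $\Delta$
and on the lines $e_i^\perp$, except that the side on $e_i^\perp$ degenerates to
the ideal vertex $e_i$ when $B(e_i)=0$.
\end{lemma}

\begin{proof}
With $b_{ij}=B(e_i,e_j)$, we have
$\det B\le b_{11}b_{22}b_{33}+2b_{12}b_{23}b_{31}<0$. As $B$ is not negative
definite, its signature is $(2,1)$.

The linear function $B(\cdot,e_i)$ is nonnegative at $e_i$ and negative at the
other two vertices. So $\{x\in\Delta: B(x,e_i)\ge0\}$ is a corner of $\Delta$ at
$e_i$, reduced to $e_i$ exactly when $B(e_i)=0$. The three corners are pairwise
disjoint, because for $i\ne j$ the function $B(\cdot,e_i+e_j)$ is negative at all
three vertices. Hence $P(B)$ is a convex polygon with the stated sides. At a
point $x$ of $P(B)$, at least two of the $x_i$ are positive and at least two of
the $B(x,e_i)$ are negative, so $B(x)=\sum_i x_iB(x,e_i)<0$. Finally, the angles
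on $e_i^\perp$ are right because the two adjacent edges of $\Delta$ pass through
$e_i$.
\end{proof}

Now fix $X\in\mathcal{T}(S)$. We recall its standard decomposition into
hexagons. A maximal family of disjoint simple geodesic arcs, perpendicular to
$\partial X$ at both ends, cuts $X$ into right-angled hexagons and
once-punctured discs, each disc being bounded by one arc and one segment of
$\partial X$. Cut each disc along one more arc, the perpendicular from its cusp
to that segment. We get finitely many \emph{tiles}. Each is a right-angled
hexagon in which \emph{at most one} of the three boundary sides has degenerated
to an ideal vertex. This is where the hypothesis $\partial S\ne\emptyset$ is
used.

Place the universal cover $\widetilde X$ in the upper sheet of the hyperboloid
in Minkowski space $\mathbb{R}^{2,1}$. To each boundary line, attach the unit
normal vector $v$ such that $\langle\cdot,v\rangle\le0$ on $\widetilde X$. To
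each parabolic fixed point, attach a future-pointing null vector representing
it. This can be done equivariantly, since a parabolic element fixes the null
vectors representing its fixed point. The vectors $v,v'$ at the two ends of a
lifted arc satisfy $\langle v,v'\rangle=-\cosh a<-1$ if the arc has finite length
$a$, and $\langle v,v'\rangle<0$ if it goes to a cusp. After multiplying the
null vectors by a large constant, we have $\langle v,v'\rangle<-1$ for all the
arcs.

Thus the Gram matrix $B_T=(\langle v_i,v_j\rangle)$ of the three vectors
attached to a lift of a tile $T$ is admissible, and at least two of its diagonal
entries equal $1$. The linear isometry $x\mapsto\sum_i x_iv_i$ identifies
$P(B_T)$ with the lifted tile, since it matches the vertices of these two convex
polygons. Two lifted tiles adjacent along an arc share its vectors $v,v'$, so
they give the same coordinates to the points of that arc. Therefore, if we take
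one copy of $\Delta$ for each tile and glue their edges affinely in the pattern
of the tiles, we get a closed surface $\Sigma$ in which
\[
X=\bigcup_T P(B_T)\subset\Sigma .
\]
The vertices of $\Sigma$ correspond to the boundary components and cusps of $X$.

Here is the deformation. For $0<t<1$, let $B^t_T$ be the matrix obtained from
$B_T$ by \emph{multiplying its diagonal by $t$}. It is still admissible. Set
\[
X_t=\bigcup_T P(B_T^t)\subset\Sigma ,
\]
and give each hexagon $P(B^t_T)$ the metric $g_{B^t_T}$.

\begin{proposition}\label{prop:contract}
The surface $X_t$ contains $X$ and, marked by this inclusion, is a point of
$\mathcal{T}(S)$. There is a continuous function $\rho:X\to(0,1)$ such that the
metrics $g$ of $X$ and $g_t$ of $X_t$ satisfy $g_t\le\rho\,g$ on $X$.
\end{proposition}

\begin{proof}
On an edge $[e_i,e_j]$ of $\Delta$, the inequality defining $P(B^t_T)$ that comes
from the third vertex holds automatically. So the side of $P(B_T^t)$ on this
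edge, and its length element, depend only on the restriction of $B_T^t$ to the
span of $e_i$ and $e_j$. This restriction is the same on both sides of an edge
of $\Sigma$. Hence the hexagons are glued isometrically, and their right angles
pair up to give a closed geodesic boundary. For the same reason, at an ideal
vertex $e_i$ the function $B^t_T(x,e_i)^2/|B^t_T(x)|$ agrees across the glued
edges. The horocycles around each puncture therefore close up, and the puncture
is a cusp. Thus $X_t$ is a complete hyperbolic surface of finite area.

If $B_T(e_i)=1$, then $B_T^t(x,e_i)=B_T(x,e_i)-(1-t)x_i$, so the corner removed
from $\Delta$ at $e_i$ has become smaller. Hence $X_t$ is $X$ with a collar added
along each boundary component, and the inclusion is homotopic to a
homeomorphism.

Finally,
\begin{equation}\label{eq:difference}
B_T(x)-B_T^t(x)=(1-t)\sum_i B_T(e_i)\,x_i^2\ \ge\ 0
\qquad(x\in\mathbb{R}^3),
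\end{equation}
so Lemma~\ref{lem:compare} gives $g_t\le\rho\,g$, where $\rho=B_T(x)/B^t_T(x)$ on
the tile $T$. These functions agree across edges. On $P(B_T)$, at least two of
the $x_i$ are positive and at least two of the $B_T(e_i)$ equal $1$. The
inequality \eqref{eq:difference} is therefore strict there, and $0<\rho<1$.
\end{proof}

\begin{theorem}\label{th:main}
Every $X\in\mathcal{T}(S)$ admits a $Y\in\mathcal{T}(S)$ with $k(X,Y)<0$. One
may take $Y=X_t$ for any $t\in(0,1)$.
\end{theorem}

\begin{proof}
The simple closed geodesics of $X$ all lie in one compact set $K\subset X$.
Indeed, represent a cusp in the upper half-plane by $z\mapsto z+1$. A lift of a
closed geodesic is a half-circle, and if it rises above height $1/2$, it crosses
its own translate. So simple closed geodesics avoid a fixed neighborhood of each
cusp.

Let $\lambda=\max_K\sqrt{\rho}<1$. By Proposition~\ref{prop:contract}, the
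geodesic of $X$ in a class $\gamma\in\mathcal{C}$ is a curve of length at most
$\lambda\,l_X(\gamma)$ in $X_t$. Hence $l_{X_t}(\gamma)\le\lambda\,l_X(\gamma)$,
and $k(X,X_t)\le\log\lambda<0$.
\end{proof}

\begin{remark}
Suppose that $X$ has no cusps. The unit normals for $B^t_T$ are the
$e_i/\sqrt t$, so an arc of the decomposition of length $a$ becomes an arc of
length $a_t$ with $\cosh a_t=t^{-1}\cosh a$. This is the description given in
the introduction. If $C$ is the largest of the numbers $\cosh a$, then on every
tile
\[
|B_T(x)|\le 2C\sum_{i<j}x_ix_j-\sum_ix_i^2\le(2C-1)\sum_ix_i^2 .
\]
Together with \eqref{eq:difference}, this gives $\rho\le(2C-1)/(2C-t)$. Thus for
every closed geodesic $\gamma$, simple or not,
\[
l_{X_t}(\gamma)\le\sqrt{\frac{2C-1}{2C-t}}\;\,l_X(\gamma).
\]
\end{remark}

The contracting map constructed above is an embedding of $X$ in $Y$ itself. This
suggests a question that we have not addressed.

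\begin{question}
Let $S$ be compact, and let $X,Y\in\mathcal{T}(S)$ satisfy $k(X,Y)<0$. Must there
be an embedding of $X$ in $Y$, compatible with the markings, with Lipschitz
constant less than $1$?
\end{question}

\end{document}
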